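\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.75,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Er}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\uR}{\underline R}

\title{Tube estimates for arbitrary radius and energy\\ under the weak H\"ormander condition}
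\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We find matching exponential bounds for the probability that a diffusion satisfying the weak H\"ormander condition, in any dimension and of any order, stays in a given tube. The sections of the tube satisfy an exterior corkscrew condition. Nothing is assumed about their dependence on time, and the constants are uniform over all such tubes. The exponent is the length of a shortest chain of controlled steps. It is comparable to an explicit action, the energy plus the integral of the inverse squared distance to the boundary, if and only if a local controllability condition holds. In particular, we obtain two-sided estimates around skeleton paths for every square integrable control and every small radius function, with no relation imposed between the two.
\end{abstract}

\noindent{\small\emph{Keywords}: tube estimates, H\"ormander condition, control distance, Hardy inequality, relative entropy}

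\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and let $X$ solve the Stratonovich equation in $\R^n$
\begin{equation}\label{sde}
X_t=x_0+\sum_{j=1}^d\int_0^t\s_j(X_s)\circ dW^j_s+\int_0^tb(X_s)\,ds .
\end{equation}
Given closed sets $D=(D_t)_{t\in[0,T]}$, we want to estimate
\[
P_D=\PR\big(X_t\in D_t\ \text{for all }t\in[0,T]\big).
\]
The question goes back to the support theorem of Stroock and Varadhan \cite{SV}. There $D_t$ is a ball around the skeleton path $x_t(\phi)$, obtained from \eqref{sde} by writing $\phi_tdt$ in place of $dW_t$. Quantitative lower bounds for locally elliptic processes are in \cite{BFM}.

The closest earlier result is due to Pigato \cite{P}. He takes $n=2$ and $d=1$, and assumes that $\s,[\s,b]$ are independent and that $\partial_\s\s$ is parallel to $\s$. For the ellipses
\begin{equation}\label{ell}
D_t=\big\{x_t+a_1R_t^{1/2}\s(x_t)+a_2R_t^{3/2}[\s,b](x_t):\ a_1^2+a_2^2\le1\big\}
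\end{equation}
centred at $x_t=x_t(\phi)$, he shows that $-\log P_D$ has the order of
\begin{equation}\label{old}
\int_0^T\Big(\frac1{R_t}+|\phi_t|^2\Big)dt .
\end{equation}
Bally, Caramellino and Pigato \cite{BCP} prove the analogous statement in any dimension when the fields $\s_i,[\s_i,\s_j]$ span the space. Both papers have two restrictions. First, $R$ and $|\phi|^2$ may vary only by a bounded factor on time windows of a fixed length. Second, the upper bound requires $R_t\le R_t^*(\phi)$, a threshold which forces $R_t|\phi_t|^2\le1$. So the bounds match only where the energy is dominated by the other term. Onsager--Machlup asymptotics, such as the recent ones for degenerate systems in \cite{HZZ}, are finer, but they too concern a fixed centre and a vanishing radius.

Without these restrictions \eqref{old} is not the right order (Example \ref{exold}). Here we find the right order, for much more general tubes and under the full weak H\"ormander condition. Theorem \ref{main} states that $-\log P_D$ is comparable, up to an explicit additive term, to the least number of controlled steps needed to cross the tube. The same tube appears in both bounds. Theorem \ref{action} replaces this number by
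\[
\inf_\psi\int_0^T\Big(|\psi_t|^2+\frac1{\rho(t,x_t(\psi))^2}\Big)dt,
\]
where $\rho$ is the space-time control distance to the complement of the tube. The resulting upper bound on $P_D$ is always valid, and we characterize the systems for which the lower bound holds too. They include all systems spanned by $\s_i,[\s_i,\s_j],[\s_i,b]$, which gives the multidimensional extension raised as a problem in \cite{P}, and also the chains of \cite{DM}. In two respects we obtain less than \cite{P,BCP}: our coefficients are $C^\infty$ and autonomous, and our constants come from compactness arguments and are not explicit.

The lower bound on $P_D$ is a concatenation argument, as in \cite{BFM,P,BCP} and in the method of Harnack chains (see \cite{CP}). The work is in proving that concatenation is optimal. We first show that the diffusion conditioned to stay in the tube satisfies a Hardy inequality, using F\"ollmer's representation of relative entropy \cite{F}. We then extract a deterministic chain from a Feynman--Kac functional. This scheme is inspired by the estimates of Ancona \cite{An} and Agmon \cite{Ag} for elliptic operators. No Gaussian bound on the density is used.

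Section \ref{sres} contains the statements and examples, and Section \ref{sscale} collects uniform estimates for the rescaled diffusion. The Hardy inequality is proved in Section \ref{shardy} and the general tube estimate in Section \ref{stube}. Section \ref{saction} deals with the action and the corollaries.

\section{Notations and results}\label{sres}

\subsection{Notations}

The fields $\s_j,b$ are $C^\infty$, and $\K\subset\R^n$ is a fixed compact set. We write $z=(t,x)$ for points of $\R^{1+n}$, $t_z$ for the time coordinate of $z$, and $Z_t=(t,X_t)$. A \emph{skeleton path} is a solution of $\dot x=b(x)+\sum_j\psi^j\s_j(x)$, and its \emph{energy} is $\int|\psi|^2dt$. We say that $\psi$ \emph{steers} the initial point to the final one. The path issued from $(0,x_0)$ is $x_t(\psi)$, and $e^{tb}$ is the flow of $b$.

Put $Y_0=\partial_t+b$ and $Y_j=\s_j$ for $j\ge1$. For a word $I=(i_1,\dots,i_k)$ in the letters $0,\dots,d$, let $Y_I=[Y_{i_1},[\dots,Y_{i_k}]]$. The weight $|I|$ counts $2$ for each letter $0$ and $1$ for each other letter. Throughout the paper we assume the weak H\"ormander condition:
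\begin{itemize}
\item[\bf H1] For some $m\ge2$, the fields $Y_I$ with $I\ne(0)$ and $|I|\le m$ span $\R^n$ at every point of $\K$.
\end{itemize}
The control distance $d_c(z,z')$ of \cite{NSW} is the infimum of the $r$ for which some curve $\gamma:[0,1]\to\R^{1+n}$ joins $z$ to $z'$ with
\[
\dot\gamma_u=\sum_{|I|\le m}a_I(u)Y_I(\gamma_u),\qquad |a_I|\le r^{|I|}.
\]
It is invariant under time shifts. We set $d_c(x,y)=d_c((0,x),(0,y))$, and write $B(z,r)\subset\R^{1+n}$ and $B(x,r)\subset\R^n$ for the open balls. We have
\begin{equation}\label{basic}
|t_z-t_{z'}|\le d_c(z,z')^2,\qquad d_c\big((s,x_s),(t,x_t)\big)\le(t-s)^{1/2}+\int_s^t|\psi_u|\,du
\end{equation}
along any skeleton path. For the second bound, parametrize the path proportionally to $((t-s)^{-1/2}+|\psi_u|)\,du$.

A \emph{tube} is any family $D=(D_t)_{t\in[0,T]}$ of closed subsets of $\K$, with $T>0$. The event defining $P_D$ is closed in path space, so no measurability in $t$ is needed. Given a cut-off $r_*>0$, we put
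\[
F=\{(t,y):0\le t\le T,\ y\notin D_t\},\qquad \delta(z)=d_c(z,F),\qquad\rho=\delta\wedge r_* .
\]
We write $z_0=(0,x_0)$, assume $\rho_0:=\rho(z_0)>0$, and set
\[
\Er=1+\frac T{r_*^2}+\log\frac{r_*}{\rho_0}.
\]

\subsection{General tube estimate}

The upper bounds use an exterior corkscrew condition on each section separately.
\begin{itemize}
\item[\bf H2] There is $\kappa>0$ such that, for $t\in[0,T]$, $y\notin D_t$ and $r\le r_*$, the set $B(y,r)\setminus D_t$ contains a ball of radius $\kappa r$.
\end{itemize}

\begin{definition}
Let $M\ge1$. We call $(t,x,r)\to(t',x',r')$ an \emph{$M$-link} if $0\le t'-t\le Mr^2$, $r'\ge r/M$, and every point of $B(x,r)$ can be steered during $[t,t']$ into $B(x',r'/2)$, with energy at most $M$, along a path on which $\rho\ge r/M$. A \emph{chain} is a finite sequence of consecutive links which starts at time $0$ from a ball containing $x_0$. We denote by $N_M(D)\le\infty$ the least number of links of a chain ending at a time $\ge T$.
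\end{definition}

The number $N_M(D)$ is deterministic. Chains are a variant of Harnack chains, and of the composed funnels used in control \cite{BRK}.

\begin{theorem}\label{main}
There is $M_0$ such that for $M\ge M_0$ and $\kappa>0$ there are $C,r_0>0$ with the following property. For every $T$, every $r_*\le r_0$ and every tube satisfying {\bf H2},
\begin{equation}\label{emain}
\exp\big(-C\,N_M(D)\big)\le P_D\le\exp\big(-C^{-1}N_M(D)+C\,\Er\big).
\end{equation}
The constants depend only on the coefficients, $\K$, $m$, $M$ and $\kappa$. The lower bound does not require {\bf H2}.
\end{theorem}

\subsection{Tube estimate in terms of the action}

Define
\[
\A(D)=\inf_{\psi\in L^2}\int_0^T\big(|\psi_t|^2+\rho(t,x_t(\psi))^{-2}\big)\,dt .
\]
The next condition says that one can steer towards a nearby trajectory of the drift.
\begin{itemize}
\item[\bf H3] There are $\lambda\in(0,1]$ and $M_1$ such that, for all small $h$ and all $x$ in a neighbourhood of $\K$, every point of $B(x,\lambda\sqrt h)$ can be steered in time $h$ into $B(e^{hb}x,\lambda\sqrt h/4)$ with energy at most $M_1$.
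\end{itemize}

\begin{theorem}\label{action}
The following holds for $r_*\le r_0$, with constants independent of $T$, $r_*$, $x_0$ and the tube (for given $\kappa$).
\begin{enumerate}
\item Under {\bf H2}, $P_D\le\exp\big(-C^{-1}\A(D)+C\,\Er\big)$.
\item Under {\bf H3}, $P_D\ge\exp\big(-C\A(D)-C\big)$.
\item Conversely, if the bound in 2 holds for all $T$, $r_*\le r_0$, $x_0$ and all tubes satisfying {\bf H2} with $\kappa=1/120$, then {\bf H3} holds for every compact subset of the interior of $\K$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{absorb}
Suppose that $\delta\le\bar\delta$ on $[0,T]\times\R^n$, with $\bar\delta$ small. Take $r_*=L\bar\delta$ for a large constant $L$. Since $\A(D)\ge T/\bar\delta^2$, the term $T/r_*^2$ is absorbed in part 1, and the additive error is only $C(1+\log(\bar\delta/\rho_0))$.
\end{remark}

Condition {\bf H3} can be checked on brackets, in the spirit of Sussmann's criterion \cite{S}.

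\begin{proposition}\label{crit}
Suppose that, for each word $I$ with at least one zero and at least two nonzero letters, $Y_I$ is near $\K$ a combination with bounded coefficients of the $Y_J$ with $|J|<|I|$. Then {\bf H3} holds. This is the case:
\begin{enumerate}
\item[(a)] if {\bf H1} holds with $m\le3$;
\item[(b)] if $b$ is a smooth combination of the $\s_j$, for any $m$;
\item[(c)] for chains of any length as in \cite{DM}: $x=(x_1,\dots,x_\ell)$ in blocks, the $\s_j$ span exactly the directions of the first block, and for $i\ge2$ the block $b_i$ depends only on $x_{i-1},\dots,x_\ell$, with $\partial_{x_{i-1}}b_i$ onto.
\end{enumerate}
\end{proposition}

For the event studied in \cite{P} we get the following.

\begin{corollary}\label{cell}
Let $n=2$, $d=1$, $m=3$, and let $\partial_\s\s$ be parallel to $\s$ near $\K$. For every tube with convex sections, and in particular for \eqref{ell} with arbitrary functions $x_t$ and $R_t$,
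\[
\exp\big(-C\A(D)-C\big)\le P_D\le\exp\big(-C^{-1}\A(D)+C\,\Er\big).
\]
\end{corollary}

If a constant factor in the radius is allowed, the two terms of the action can be separated. For $\phi\in L^2$ and any function $R:[0,T]\to(0,\infty)$, put $\bar R=\sup_tR_t$ and
\[
\uR_t=\inf_{s\in[0,T]}\big(R_s+|t-s|\big),\qquad
E_\phi(R)=\inf\Big\{\int_0^T|\psi_t|^2dt:\ d_c(x_t(\psi),x_t(\phi))\le\sqrt{R_t}\ \ \forall t\Big\}.
\]

\begin{corollary}\label{cskel}
Assume {\bf H3}. There are $C,R^0>0$, independent of $T$, $\phi$ and $R$, such that the following holds. Let $\bar R\le R^0$ and $\uR_0>0$, and let the closed balls of radius $2\sqrt{R_t}$ around $x_t(\phi)$ lie in $\K$. Then $P=\PR\big(d_c(X_t,x_t(\phi))\le\sqrt{R_t}\ \forall t\le T\big)$ satisfies
\[
\frac1C\Big(\int_0^T\frac{dt}{\uR_t}+E_\phi(4R)\Big)-C\Big(1+\log\frac{\bar R}{\uR_0}\Big)\le-\log P\le C\Big(1+\int_0^T\frac{dt}{\uR_t}+E_\phi(R/4)\Big).
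\]
The first inequality does not require {\bf H3}.
\end{corollary}

This is a nonlinear counterpart of the estimates for shifted Gaussian balls in \cite{KLL}. Under the two restrictions of \cite{P,BCP} one has $\uR\asymp R$ and $E_\phi\le\int|\phi|^2\le\int1/R$, so the main terms reduce to \eqref{old}.

\subsection{Examples and comments}

\begin{example}[Both terms of \eqref{old} must be changed]\label{exold}
Let $X=(W,\int W\,dt)$. Take $R$ constant, $T/R$ large and $\phi_t=a\operatorname{sign}\sin\omega t$. For large $\omega$ we have $E_\phi(R/4)=0$, so $-\log P\asymp T/R$ however large the energy $a^2T$ is.

Now take $\phi=0$, $T=1$ and $R_t=R^0(\ve+|t-\frac12|^\gamma)/2$. As $\ve\to0$, Corollary \ref{cskel} gives $-\log P\asymp\ve^{1/\gamma-1}$ if $\gamma>1$, and $-\log P\asymp\log(1/\ve)$ if $0<\gamma\le1$. For $\gamma<1$ the integral \eqref{old} remains bounded.
\end{example}

\begin{example}[A tube not centred on a skeleton path]
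For the same process let $D_t=[-\ve\sqrt R,\sqrt R]\times[-R^{3/2},R^{3/2}]$, with $R$ small, $T/R$ large and $R/T\le\ve\le1$. On a skeleton path in $D$ we have $\rho\le x^1+\ve\sqrt R$, and the time average of the right-hand side is at most $2\ve\sqrt R$. Jensen's inequality and the choice $\psi=0$ give $\A(D)\asymp T/(\ve^2R)$. By Corollary \ref{cell} and Remark \ref{absorb}, this is the order of $-\log P_D$.
\end{example}

\begin{example}[Failure of {\bf H3}]
Let $X=(W,\int W^2dt)$, so that $m=4$. By homogeneity $B(0,r)$ is comparable to $[-r,r]\times[-r^4,r^4]$. Let $r_*=\sqrt R$ and let $D_t$ be the set $\hat B(0,\sqrt R)$ of Lemma \ref{hull}. Then $\A(D)\le CT/R$. However $-\log P_D\asymp T^2/R^2$ for large $T/R$. One bound follows from $\E\exp(-\frac{a^2}2\int_0^TW^2dt)=(\cosh aT)^{-1/2}$, and the other from the event $\sup|W|\le cR/\sqrt T$. Theorem \ref{main} still applies, so $N_M(D)\asymp T^2/R^2$.
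\end{example}

\begin{example}[The roles of {\bf H2} and $\Er$]
Let $X=W$ be scalar and $T=1$, with $D_t=[-1,1]$ except at one time. If $D_1=\{|y|\le1:\cos ky\ge0\}$, then $P_D$ is bounded below as $k\to\infty$, while $\rho\le\sqrt{1-t}+\pi/k$ gives $\A(D)\ge c\log k$. So {\bf H2} cannot be dropped, nor weakened to a lower bound on the measure of $B(y,r)\setminus D_t$. If instead $D_0=[-\ve,\ve]$, then $P_D$ does not depend on $\ve$ and $\A(D)\ge c\log(1/\ve)$. So the logarithm in $\Er$ is needed.
\end{example}

\section{The rescaled diffusion}\label{sscale}

\subsection{Localization and scaling maps}

Once $r_0$ is small in terms of $M$, the statements involve only the coefficients near $\K$. We cut the coefficients off away from $\K$, add $n$ diffusion fields $\chi\partial_i$ with $\chi=0$ near $\K$, and extend periodically. In this way we may and do assume that the coefficients are periodic and that {\bf H1} holds everywhere. Then $d_c$ is a continuous and unbounded distance. The constants $C,c>0$ may change from line to line.

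Let $\Q_a=\{(s,y)\in\R\times\R^n:|s|<a,\ |y|<a\}$. We use the scaling theorem of Nagel, Stein and Wainger \cite{NSW}; see \cite[Theorem 7.1]{SS}. Lebesgue measure is uniformly doubling on small balls. Moreover, there is $C_0\ge2$ such that, for every $z$ and every small $r$, there is a diffeomorphism $\Phi=\Phi_{z,r}$ of $\Q_5$ onto an open set with
\begin{equation}\label{box}
\Phi(0)=z,\qquad B(z,r/C_0)\subset\Phi(\Q_1),\qquad\Phi(\Q_5)\subset B(z,C_0r).
\end{equation}
The fields $V_I=\Phi^*(r^{|I|}Y_I)$, $|I|\le m$, are bounded in every $C^k$ and span $\R^{1+n}$, uniformly in $z$ and $r$.

We also require that $V_0=\partial_s$ and that the time coordinate of $\Phi(s,y)$ is $t_z+r^2s$. This is no restriction. Indeed, $f=(t\circ\Phi-t_z)/r^2$ satisfies $V_0f=1$ and $V_If=0$ for $I\neq(0)$, so it is uniformly smooth with gradient bounded below. Take $f$ as first coordinate, straighten $V_0$, and restore the size of the domain by dilating $y$ and changing $r$ by a constant factor. We call $\Phi_{z,r}$ the \emph{chart at $z$ of scale $r$}.

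Since the $V_I$ span uniformly and are bounded, for $\zeta,\zeta'\in\Q_4$ and small $\theta$ we have
\begin{equation}\label{comp}
d_c(\Phi\zeta,\Phi\zeta')\le Cr|\zeta-\zeta'|^{1/m},\qquad B(\Phi\zeta,\theta r)\subset\Phi\big(\{|\cdot-\zeta|<C\theta\}\big).
\end{equation}
In a chart the diffusion becomes $dy=\sum_{j\ge1}V_j(s,y)\circ dW^j_s$, for a rescaled Brownian motion, with generator $\LL=\partial_s+\frac12\sum_{j\ge1}V_j^2$. Skeleton paths solve $\dot y=\sum_j\psi^jV_j(s,y)$, and their energy is unchanged. We extend $V_1,\dots,V_d$ by a fixed cut-off equal to $1$ on $\Q_4$. The closure $\V$ in $C^\infty$ of the set of all these systems is compact.

\subsection{Uniform estimates}

The following known facts hold uniformly on $\V$.

\begin{itemize}
\item[\bf P1] \emph{Hypoellipticity.} Let $O'\Subset O\subset\Q_4$ be open. A finite measure $p$ solving $\LL p=0$ or $\LL^*p=0$ in $O$ is a smooth function, and $\|p\|_{C^3(O')}\le C(O,O')\|p\|_{L^1(O)}$.
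\item[\bf P2] \emph{Flow.} Let $(\varphi_s)_{0\le s\le2}$ be the stochastic flow and $y_s=\varphi_s(0)$. There is a random variable $L\ge1$ with $\E L\le C$ which bounds the Lipschitz constants of all the $\varphi_s$ and $\varphi_s^{-1}$, and the $\frac13$-H\"older constant of $s\mapsto y_s$.
\item[\bf P3] \emph{Wong--Zakai approximation.} Given $\theta,\eta>0$, there are $M(\theta,\eta)$ and a random control such that, outside an event of probability less than $\eta$, its energy is at most $M(\theta,\eta)$ and its flow is within $\theta$ of $\varphi_s(y)$ for all $s\le2$ and all $y$.
\item[\bf P4] \emph{Support.} Given $M$ and $\theta>0$, there is $c>0$ such that $\PR(\sup_{s\le1}|y_s-y_s(\psi)|\le\theta)\ge c$ for every skeleton path $y(\psi)$ from $0$ of energy at most $M$.
\end{itemize}

Fact {\bf P1} is H\"ormander's theorem \cite{H}. Its constants depend only on finitely many derivatives of the fields and on the lower bound in the bracket condition; this dependence is recorded in \cite[Lemma 3.1]{BL}. It applies to densities of the killed diffusion and to bounded functions that are harmonic for the diffusion. For {\bf P2} see \cite{Ku}.

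Facts {\bf P3} and {\bf P4} follow from the continuity of the solution with respect to the driving rough path, which is uniform in the starting point and over bounded sets of fields \cite{FV}. For {\bf P3} one uses piecewise linear approximations of $W$. For {\bf P4} one uses that the controls of energy at most $M$ form a compact subset of the support of the Brownian rough path.

\begin{lemma}\label{pulse}
There is $\ve_0>0$ such that, for every $z$ and every small $r$, there are balls $B(z^\pm,\ve_0r)\subset B(z,r)$ with the following property. The point $z$ can be steered to each point of $B(z^+,\ve_0r)$, and each point of $B(z^-,\ve_0r)$ can be steered to $z$, inside $B(z,r)$ and with energy at most $1$.
\end{lemma}

\begin{proof}
For a system in $\V$ the fields $\partial_s\pm V_j$ are bracket generating. By Krener's theorem \cite{Kr} there are $U_0,\dots,U_n$ among them such that $(s_0,\dots,s_n)\mapsto e^{s_nU_n}\cdots e^{s_0U_0}(0)$ has full rank at some point with arbitrarily small positive coordinates. By the inverse function theorem, a Euclidean ball is reached from $0$ inside $\Q_1$ with $|\psi|\le1$, for this system and all nearby ones. As $\V$ is compact, its radius can be taken uniform. Apply this in the chart of scale $r/C_0$ and use \eqref{comp}. For $z^-$, reverse the signs of the fields.
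\end{proof}

\section{A Hardy inequality for the conditioned diffusion}\label{shardy}

In this section {\bf H2} holds. Let $\PR_z$ be the law of $Z$ started at $z$. For $t_z\le T$ put
\[
v(z)=\PR_z(Z\text{ never visits }F),\qquad w(z)=\E_z\exp\Big(-\int_{t_z}^T\rho(Z_t)^{-2}dt\Big).
\]

\begin{proposition}\label{hardy}
Let $0\le t_z\le T$, $\rho(z)>0$ and $v(z)=e^{-H}>0$. Let $\QQ$ be $\PR_z$ conditioned on never visiting $F$, and let $\Er(z)=1+T/r_*^2+\log(r_*/\rho(z))$. Then
\[
\E_\QQ\int_{t_z}^T\rho(Z_t)^{-2}dt\le C\big(H+\Er(z)\big)\qquad\text{and}\qquad-\log w(z)\le C\big(H+\Er(z)\big).
\]
\end{proposition}

The relative entropy of $\QQ$ with respect to $\PR_z$ is $H$. By \cite{F} there is an adapted process $u$, zero after $T$, such that $W-\int u\,dt$ is a $\QQ$-Brownian motion and $\E_\QQ\int|u|^2dt=2H$. Define two measures on $\R^{1+n}$ by
\[
q(A)=\E_\QQ\int_{t_z}^\infty1_A(Z_t)\,dt,\qquad\mu(A)=\E_\QQ\int_{t_z}^T1_A(Z_t)|u_t|\,dt .
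\]
The important point in the next lemma is that the exponent of $\ve$ exceeds $2$.

\begin{lemma}\label{local}
There is $C_1$ such that for every small $\ve>0$ there is $C_\ve$, depending also on $\kappa$, with the following property. For every chart $\Phi$ of scale $r\le r_*$, writing $U_a=\Phi(\Q_a)$,
\[
q\big(U_1\cap\{\delta\le\ve r\}\big)\le C_1\ve^3q(U_3)+C_\ve\big(r\mu(U_3)+r^21_{U_3}(z)\big).
\]
\end{lemma}

\begin{proof}
In the chart, $r^{-2}q$ becomes $\nu=\nu_s(dy)\,ds$, where $\nu_s$ is the law under $\QQ$ of the position at chart time $s$, and is zero before the starting time. Put $e=r^{-1}\mu(U_3)+1_{U_3}(z)$. It\^o's formula gives, for $f\in C_c^\infty(\Q_3)$ and $s<s'$,
\begin{equation}\label{ito}
\Big|\nu_{s'}(f)-\nu_s(f)-\int_s^{s'}\nu_a(\LL f)\,da\Big|\le C\|f\|_{C^1}\,e .
\end{equation}
Let $S=\Q_1\cap\{\delta\circ\Phi\le\ve r\}$. We must show that $\nu(S)\le C_1\ve^3\nu(\Q_3)+C_\ve e$.

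Fix $C_1$ and $\ve$, and suppose that this fails with $C_\ve=k$, for every $k$. The tube, $r_*$, the starting point and the chart may all depend on $k$. Dividing $\nu$ and $e$ by $\nu(\Q_3)$, we obtain $\nu^k,e_k,S_k$ satisfying \eqref{ito} and
\[
\nu^k(\Q_3)=1,\qquad e_k\le1/k,\qquad\nu^k(S_k)>C_1\ve^3 .
\]
Along a subsequence the systems $V^k$ converge to some $V\in\V$, and $\nu^k$ converges vaguely to a measure $p\ge0$ on $\Q_3$. By \eqref{ito}, $\LL^*p=0$. By {\bf P1}, $p$ is smooth and $\|p\|_{C^3(\Q_2)}\le C$. We claim that
\begin{equation}\label{cubic}
p(\zeta)\le C'\ve^3\quad\text{whenever $\zeta$ is a subsequential limit of points }\zeta_k\in S_k,
\end{equation}
with $C'$ independent of $\ve$ and $C_1$.

Each $\zeta_k$ is joined to a point $\omega_k=(s_k,y_k)$, whose image lies in $F$, by a curve with velocity $\sum a_IV_I^k$, where $|a_I|\le(2\ve)^{|I|}$. We may assume that $\omega_k\to\omega=(\bar s,\bar y)$. Then
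\begin{equation}\label{dir}
\zeta-\omega=\sum_{j\ge1}\alpha_jV_j(\omega)+O(\ve^2),\qquad|\alpha_j|\le2\ve .
\end{equation}

We first show that $p(\omega)=0$. Fix a small $\theta>0$. By {\bf H2} and \eqref{comp}, within distance $C\theta$ of $y_k$ there is a Euclidean ball of radius $c(\kappa\theta)^m$ which has no mass for $\nu^k_{s_k}$. Along a subsequence its centre converges. So there is a smooth $g\ge0$, not identically zero and supported within $C\theta$ of $\bar y$, such that $\nu^k_{s_k}(g)=0$ for large $k$. For small $h$ and $s'\in[s_k,s_k+h]$, \eqref{ito} gives
\[
\nu^k_{s'}(g)\le C_g\big(\nu^k([s_k,s_k+h]\times\operatorname{supp}g)+e_k\big).
\]
Average over $s'$ and let $k\to\infty$. This yields $h^{-1}\int_{\bar s}^{\bar s+h}\int pg\,dy\,ds\le C'_gh$. Letting $h\to0$ we find $\int p(\bar s,y)g(y)\,dy=0$. Thus $p$ has a zero within $C\theta$ of $\omega$, and since $\theta$ is arbitrary, $p(\omega)=0$.

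As $p\ge0$, we have $\nabla p(\omega)=0$ and the Hessian $\mathsf H$ of $p$ at $\omega$ is nonnegative. At $\omega$ the equation $\LL^*p=0$ reduces to $\sum_{j\ge1}\mathsf H(V_j,V_j)=0$. Hence the vectors $V_j(\omega)$, $j\ge1$, lie in the kernel of $\mathsf H$. By \eqref{dir}, $\mathsf H(\zeta-\omega,\zeta-\omega)=O(\ve^4)$, and Taylor's formula gives \eqref{cubic}.

By \eqref{cubic}, for large $k$ the set $S_k$ lies in the compact set $\overline{\Q_1}\cap\{p\le2C'\ve^3\}$. So $\limsup_k\nu^k(S_k)\le2C'|\Q_1|\ve^3$. This is a contradiction if $C_1>2C'|\Q_1|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
For $r\le r_*$ take a maximal $r/C_0$-separated subset of $\{\delta\le\ve r\}$, and the charts of scale $r$ at its points. By \eqref{box} the sets $U_1$ cover $\{\delta\le\ve r\}$. The sets $U_3$ lie in $\{\delta\le2C_0r\}$ and, by doubling, have bounded overlap. Summing Lemma \ref{local} gives
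\begin{equation}\label{scale}
q(\delta\le\ve r)\le C\ve^3q(\delta\le2C_0r)+C_\ve\big(r\mu(\delta\le2C_0r)+r^21_{\{\delta(z)\le2C_0r\}}\big).
\end{equation}
For $0<\eta<r_*$ consider the finite quantities
\[
J_\eta=\int_\eta^{r_*}q(\delta\le r)\frac{dr}{r^3},\qquad I_\eta=\E_\QQ\int_{t_z}^T(\rho(Z_t)\vee\eta)^{-2}dt\le2J_\eta+\frac T{r_*^2}.
\]
Multiply \eqref{scale} by $\ve^{-2}r^{-3}$ and integrate over $(\eta,r_*)$. By \eqref{basic}, $q(\delta\le r)\le T+r^2$. So changing the upper limit in $J_\eta$ by a fixed factor costs a multiple of $1+T/r_*^2$. We obtain
\[
J_\eta\le C\ve J_\eta+C_\ve\Er(z)+C_\ve\int\frac{d\mu}{\rho\vee\eta},
\]
and the last integral is at most $(2HI_\eta)^{1/2}$. Fix $\ve$ with $C\ve\le1/2$. Then $I_\eta\le C\Er(z)+C(HI_\eta)^{1/2}$, so $I_\eta\le C(H+\Er(z))$. Letting $\eta\to0$ proves the first bound. The second follows from Jensen's inequality:
\[
w(z)\ge e^{-H}\,\E_\QQ\, e^{-\int\rho^{-2}dt}\ge\exp\Big(-H-\E_\QQ\int_{t_z}^T\rho(Z_t)^{-2}dt\Big).\qedhere
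\]
\end{proof}

\section{Tube estimates of the diffusion process}\label{stube}

\subsection{Extending a chain by one link}

Let $K\ge1$ be a constant chosen below, and $\Lambda=2C_0K$. We say that a pair $(z,r)$ is \emph{$k$-attained} if $\Lambda r\le\rho(z)$ and, for every $(t',x')\in B(z,r)$, some chain of $k$ $M$-links ends at $(t',x',\ve_0r/2)$.

\begin{lemma}\label{step}
There are $K$, $\alpha>0$ and $M_0$, independent of the tube and of $r_*$, such that the following holds for $M\ge M_0$. If $(z,r)$ is $k$-attained, $t_z+K^2r^2<T$ and $w(z)>0$, then there is a $(k+1)$-attained pair $(\hat z,\hat r)$ with $t_{\hat z}<T$ and
\begin{equation}\label{gain}
w(\hat z)\,\hat r^\alpha\ge(1+\alpha/2)\,w(z)\,r^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We define a random pair, show that \eqref{gain} holds with probability bounded below, and then pick a realization which can be followed by controls. The constants are fixed in the order $K,\alpha,M_0$. We work in the chart $\Phi$ at $z$ of scale $\bar r=Kr$. By \eqref{box}, $\frac12\rho(z)\le\rho\le\frac32\rho(z)$ on its image. Let $y_s$ and $L$ be as in {\bf P2}, and $\zeta_s=(s,y_s)$.

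\medskip\noindent STEP 1 (A random pair): Let $p(s,\cdot)$ be the density of $y_s$ killed on leaving $\{|y|<2\}$. Choose first $s_0\in(0,1]$ and then $\ve_1>0$ so small that the event
\[
G=\Big\{\sup_{s\le s_0}|y_s|<1,\ p(\zeta_{s_0})\ge\ve_1\Big\}
\]
satisfies $\PR(G^c)\le1/(12m)$. This is possible uniformly on $\V$, because the second condition removes probability at most $C\ve_1$. By {\bf P1} there is $\varsigma_1\in(0,s_0/4)$ such that, on $G$, we have $p\ge\ve_1/2$ within distance $2\varsigma_1$ of $\zeta_{s_0}$. These constants do not depend on $K$.

Let $\mathcal M_s$ be the continuous martingale, in chart time, with terminal value $w(z)^{-1}\exp(-\int_{t_z}^T\rho(Z_t)^{-2}dt)$. Put
\[
\tau=s_0\wedge\inf\{s:|y_s|=1\}\wedge\inf\{s:\mathcal M_s=2\},\qquad\hat z=\Phi(\zeta_\tau).
\]
By optional stopping and the strong Markov property, $\E\mathcal M_\tau=1$ and almost surely
\[
\frac{w(\hat z)}{w(z)}=\mathcal M_\tau e^A,\qquad A=\int_{t_z}^{t_{\hat z}}\rho(Z_t)^{-2}dt\ge\frac{4\tau\bar r^2}{9\rho(z)^2}.
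\]
By \eqref{comp} we can take $\gamma=cK^{-m}\le1/2$ such that $\Phi(\{|\cdot|\le\gamma\})\subset B(z,r/2)$. Define
\[
\varsigma=\begin{cases}\varsigma_1&\text{on }G\cap\{\tau=s_0\},\\(\gamma/4L^3)^3&\text{otherwise,}\end{cases}\qquad\quad
\hat r=\min\Big(c_1\varsigma\bar r,\ \frac{\rho(z)}{2\Lambda}\Big).
\]
Here $c_1\le1$ is a constant for which \eqref{comp} gives $B(\hat z,c_1\varsigma\bar r)\subset\Phi(\{|\cdot-\zeta_\tau|<\varsigma\})$. Note that $\Lambda\hat r\le\rho(\hat z)$ and $t_{\hat z}<T$.

\medskip\noindent STEP 2 (The gain): Let $\xi=\log(\hat r/r)$. Since $\rho(z)/(2\Lambda)\ge r/2$, we always have
\[
\xi\ge-\xi_0,\qquad\xi_0:=3m\log K+9\log L+C .
\]
Consider the event $G\cap\{\tau=s_0\}$, and let $C_2=-\log(c_1\varsigma_1)\ge0$. If $\hat r=c_1\varsigma_1\bar r$, then $\xi=\log K-C_2$. If not, then $\xi\ge-\log2$ and $\rho(z)<2\Lambda\bar r$, so $A\ge s_0/(9\Lambda^2)$. In both cases $A+\alpha\xi\ge\alpha(\log K-C_2)$, provided that $\alpha\log(2K)\le s_0/(9\Lambda^2)$. On $G\cap\{\mathcal M_\tau<2\}$ we have $\tau=s_0$. Therefore
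\begin{equation}\label{Xi}
A+\alpha\xi\ge\alpha\,\Xi\quad\text{on }\{\mathcal M_\tau<2\},\qquad\text{where }\ \Xi=(\log K-C_2)1_G-\xi_01_{G^c}.
\end{equation}
The bound on $\PR(G^c)$ gives $\E\,\Xi\ge\frac12\log K-C$. Fix $K$ so that $\E\,\Xi\ge1$. Since $\E L\le C$, for small $\alpha$ we have
\[
\E e^{-\alpha\Xi}\le1-\alpha+C_K\alpha^2,\qquad\PR\big(\alpha\xi_0\ge\log\tfrac32\big)\le C_K\alpha^2 .
\]
Let $\Gamma$ be the event \eqref{gain}, that is, $\mathcal M_\tau e^{A+\alpha\xi}\ge1+\alpha/2$. Outside $\Gamma$ there are two possibilities. If $\mathcal M_\tau<2$, then $\mathcal M_\tau\le(1+\alpha/2)e^{-\alpha\Xi}$ by \eqref{Xi}. If $\mathcal M_\tau=2$, then $\alpha\xi_0\ge\log\frac32$. Hence
\[
1=\E\mathcal M_\tau\le(1+\alpha/2)(1-\alpha+C_K\alpha^2)+2C_K\alpha^2+2\PR(\Gamma).
\]
Fix $\alpha$ so small that this gives $\PR(\Gamma)\ge\alpha/8$.

\medskip\noindent STEP 3 (Passing to controls): Choose $L_1$ with $\PR(L>L_1)\le\alpha/32$. On $\{L\le L_1\}$ we have $\hat r\ge c_2r$ for a constant $c_2>0$. By \eqref{comp}, choose $\theta\le\varsigma_1$ so that points of $\Q_4$ at distance at most $2\theta$ have images at distance less than $\ve_0c_2r/4$. Fix a realization in $\Gamma\cap\{L\le L_1\}$ outside the exceptional event of {\bf P3} for $(\theta,\alpha/32)$. From now on $(\hat z,\hat r)$ is deterministic.

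Let $\zeta'=(s',y')$ satisfy $|\zeta'-\zeta_\tau|<\varsigma$. We claim that some point of $\Phi^{-1}(B(z,r/2))$ can be steered, inside $\Q_3$ and with energy at most a constant $M'$, to a point $(s',y'')$ with $|y''-y'|\le2\theta$.

Suppose first that the realization is in $G\cap\{\tau=s_0\}$. Then $p\ge\ve_1/2$ within distance $\theta$ of $\zeta'$. So the killed diffusion from $0$ is alive and within $\theta$ of $y'$ at time $s'$ with probability at least $c\ve_1\theta^n$. Fact {\bf P3} with $\eta=c\ve_1\theta^n$ provides the required control, starting from $0$.

Otherwise $\varsigma^{1/3}=\gamma/4L^3$. If $s'<0$, then $\tau<\varsigma$ and $|\zeta'|\le3L\varsigma^{1/3}\le\gamma$, so the path of zero duration will do. If $s'\ge0$, then $|y'-y_{s'}|\le2L\varsigma^{1/3}$. Hence $y^0=\varphi_{s'}^{-1}(y')$ satisfies $|y^0|\le\gamma/2L$, and $|\varphi_s(y^0)-y_s|\le\gamma/2$. Since $|y_s|\le1+L\varsigma^{1/3}$ for $s\le s'$, the trajectory $\varphi_s(y^0)$ stays in $\{|y|<2\}$ until it reaches $y'$ at time $s'$. The control given by {\bf P3} for our realization, started at $(0,y^0)$, proves the claim.

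\medskip\noindent STEP 4 (The new link): Let $(t',x')\in B(\hat z,\hat r)$. By Step 3, some $z''\in B(z,r/2)$ can be steered into $\{t'\}\times B(x',\ve_0\hat r/4)$. Lemma \ref{pulse} gives a ball $B(z^-,\ve_0r/2)\subset B(z'',r/2)$ all of whose points can be steered to $z''$. As $z^-\in B(z,r)$, some chain of $k$ links ends at $(z^-,\ve_0r/2)$.

The concatenated controls have energy at most $1+M'$ and duration at most $r^2+3\bar r^2$. Along their paths $\rho\ge\rho(z)/2\ge r$. Also $\hat r\ge c_2r$. So $(z^-,\ve_0r/2)\to(t',x',\ve_0\hat r/2)$ is an $M$-link if $M_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent STEP 1 (Lower bound): Consider a link $(t,x,r)\to(t',x',r')$ of a shortest chain, and a point $y\in B(x,r)$. Since $r/M\le\rho\le r_*$, we have $r\le Mr_0$. By \eqref{basic} the corresponding skeleton path stays within $2Mr$ of $(t,y)$. So it lies in $\Phi(\Q_1)$ for the chart at $(t,y)$ of scale $3C_0Mr$, which exists if $r_0$ is small.

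By {\bf P4} and \eqref{comp}, with probability at least $c(M)>0$ the diffusion started at $(t,y)$ stays at distance less than $r/2M$ from this path. It then avoids $F$ and ends in $B(x',r')$. The Markov property gives $P_D\ge c(M)^{N_M(D)}$.

\medskip\noindent STEP 2 (The first link): For the upper bound we may assume that $P_D=v(z_0)=e^{-H}>0$. We must prove that $N_M(D)\le C(H+\Er)$.

The chart at $z_0$ of scale $\rho_0/2C_0$ does not meet $F$. There $0\le v\le1$ and $\LL v=0$. By {\bf P1} and \eqref{comp}, $|v(z)-v(z_0)|\le Cd_c(z,z_0)/\rho_0$ when $d_c(z,z_0)\le c\rho_0$. So, for $r'=ce^{-H}\rho_0$ with $c$ small,
\[
v\ge e^{-H}/2\quad\text{and}\quad\rho\ge\rho_0/2\ge\Lambda r'\qquad\text{on }B(z_0,r').
\]
Apply Lemma \ref{pulse} to $(z_0,r')$, and put $z_1=z^+$ and $r_1=\ve_0r'$. Each $(t',x')\in B(z_1,r_1)$ is reached from $z_0$ with energy at most $1$. By Gronwall's lemma in the chart at $z_0$ of scale $C_0r'$, for a small constant $c'$ the same control steers $B(x_0,c'r')$ into $B(x',\ve_0r_1/4)$, along paths on which $\rho\ge\rho_0/4$. Hence $(z_1,r_1)$ is $1$-attained, if $M_0$ is large enough.

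\medskip\noindent STEP 3 (Upper bound): Suppose that $(z_k,r_k)$ is $k$-attained and $t_{z_k}+K^2r_k^2\ge T$. The zero control during a time $K^2r_k^2$ keeps $\rho\ge\rho(z_k)/2$. It defines a last link from $(z_k,\ve_0r_k/2)$ to a ball of radius $6Kr_k$, so $N_M(D)\le k+1$.

As long as this does not happen, Lemma \ref{step} produces the next pair $(z_{k+1},r_{k+1})$. Note that $w(z_1)>0$ by Proposition \ref{hardy}. Since $w\le1$ and $r_{k+1}\le r_*$, after $k$ applications we have
\[
k\log(1+\alpha/2)\le-\log w(z_1)+\alpha\log\frac{r_*}{r_1}\le C(H+\Er),
\]
by Proposition \ref{hardy} and Step 2. So the construction stops after at most $C(H+\Er)$ steps. This proves \eqref{emain}.\qed

\section{The action and the control metric}\label{saction}

Controls are extended by zero outside $[0,T]$. We write $\psi^*$ for the uncentred Hardy--Littlewood maximal function of $|\psi|$, and recall that $\|\psi^*\|_2\le C\|\psi\|_2$. Control balls need not satisfy {\bf H2}, so we will use the following substitute.

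\begin{lemma}\label{hull}
For $x\in\R^n$ and $r>0$ there is a closed set $\hat B(x,r)$, with
$\{d_c(x,\cdot)\le3r/2\}\subset\hat B(x,r)\subset\{d_c(x,\cdot)\le2r\}$,
which satisfies the condition in {\bf H2} with $\kappa=1/120$.
\end{lemma}

\begin{proof}
Let $G_0=\{d_c(x,\cdot)>2r\}$, and for $i\ge1$ let $G_i$ be the open $2^{-i-1}r$-neighbourhood of $G_{i-1}$. Let $\hat B(x,r)$ be the complement of $G=\bigcup G_i$. The inclusions are clear.

Any $y\in G$ is within $2^{-i}r$ of some $y'\in G_{i-1}$, and $B(y',2^{-i-1}r)\subset G$. So $B(y,a)\cap G$ contains a ball of radius $a/6$ if $a\le r$, and hence one of radius $a/120$ if $a\le20r$. If $a>20r$, take $y_1$ at distance $a/2$ from $y$. One of $y,y_1$ is at distance at least $a/4$ from $x$, and the ball of radius $a/8$ around it lies in $G_0\cap B(y,a)$.
\end{proof}

\subsection{Proof of Theorem \ref{action}}

\emph{Part 1.} Starting from $x_0$, concatenate the controls of a chain. Each link contributes at most $M$ to the energy and at most $M^3$ to $\int\rho^{-2}dt$. So $\A(D)\le2M^3N_M(D)$, and Theorem \ref{main} applies.

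\medskip\noindent\emph{Part 2.} Let $\psi$ have finite action $S$ and put $z_t=(t,x_t(\psi))$. By Theorem \ref{main} it suffices to build a chain of $C(1+S)$ links, for a fixed $M$. If $\rho(z_s)=0$ for some $s\le T$, then \eqref{basic} gives $\rho(z_t)\le(1+\|\psi\|_2)|t-s|^{1/2}$ and $S=\infty$. So $\rho>0$ along the path.

Fix a small $\ve>0$. Let $t_0=0$ and $t_{k+1}=t_k+h_k$, where $h_k>0$ is the largest $h$ such that
\begin{equation}\label{grid}
h\le\ve^2\rho(z_{t_k})^2\qquad\text{and}\qquad\int_{t_k}^{t_k+h}|\psi_t|\,dt\le\ve\sqrt h .
\end{equation}
By \eqref{basic}, $\rho(z_t)/\rho(z_{t_k})\in[\frac12,2]$ on $[t_k,t_{k+1}]$. For $h=h_k$ one of the inequalities \eqref{grid} is an equality. So each of these intervals that lies in $[0,T]$ carries action at least $\ve^2/4$, and at most $1+4S/\ve^2$ of them cover $[0,T]$.

Next we bound the decreases of $h_k$. Let $t_{k+1}<T$ and $h_{k+1}<h\le h_k/4$. At $t_{k+1}$ this $h$ satisfies the first condition in \eqref{grid}, so it violates the second. Therefore $\psi^*(t_{k+1}-h)\ge\ve/(2\sqrt h)$. Integrating in $h$ and summing in $k$,
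\begin{equation}\label{logs}
\frac{\ve^2}4\sum_k\log^+\frac{h_k}{4h_{k+1}}\le\int_0^T(\psi^*_t)^2dt\le CS .
\end{equation}

Let $\bar x^k$ be the trajectory of the drift through $z_{t_{k+1}}$. Put $\Delta_{k,i}=4^{-i}h_k$ and $r_{k,i}=\lambda(3\Delta_{k,i}/4)^{1/2}$. In the chart at $z_{t_k}$ of scale $\sqrt{h_k}$, drift trajectories have constant $y$, and our path moves by at most $C\ve$ in $y$. By \eqref{comp}, for $\ve$ small,
\begin{equation}\label{near}
d_c(x_{t_k}(\psi),\bar x^k_{t_k})\le r_{k,0}/4 .
\end{equation}
Consider the balls of radius $r_{k,i}$ centred on $\bar x^k$ at the times $t_{k+1}-\Delta_{k,i}$. Condition {\bf H3} with $h=3\Delta_{k,i}/4$ steers each of them into the next one with its radius halved. Stop at the first $i$ with $\Delta_{k,i}\le3h_{k+1}/4$, and use {\bf H3} with $h=\Delta_{k,i}$ instead. This leads within $r_{k+1,0}/4$ of $x_{t_{k+1}}(\psi)$, hence by \eqref{near} into $B(\bar x^{k+1}_{t_{k+1}},r_{k+1,0}/2)$. On the last interval a single step is enough.

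All these paths stay within $(5+\sqrt{M_1})\sqrt{h_k}\le\rho(z_{t_k})/2$ of $z_{t_k}$, so the steps are $M$-links for a fixed $M$. The $k$-th interval uses at most $C+\log^+(h_k/4h_{k+1})$ of them. We conclude by \eqref{logs}.

\medskip\noindent\emph{Part 3.} Let $x$ range over a compact subset of the interior of $\K$, and let $r$ be small. Take $x_0=x$, $r_*=r$, $T=r^2$, and
\[
D_t=\hat B(e^{tb}x,ar)\quad(t<T),\qquad D_T=\hat B(e^{Tb}x,\ve r),\qquad0<\ve\le a .
\]
Here $a$ is a small constant such that, in the chart at $z_0$ of scale $r$, the tube lies in $\{|y|<1\}$. On the drift trajectory $\rho\ge c(\ve r+\sqrt{T-t})$, so $\A(D)\le C\log(1/\ve)$. Let $p$ be the density in the chart of the diffusion killed on leaving $\{|y|<2\}$. The hypothesis gives
\begin{equation}\label{poly}
\int_{|y|\le C\ve}p(1,y)\,dy\ge c\,\ve^C\qquad\text{for all }\ve\le a .
\end{equation}

We claim that $p(1,0)\ge c$, uniformly in $x$ and $r$. Otherwise {\bf P1} gives a limit $p\ge0$ which solves $\LL^*p=0$ for a system in $\V$, satisfies \eqref{poly}, and vanishes at $(1,0)$. By the strong maximum principle \cite{SV}, it vanishes at all nearby points that can be steered to $(1,0)$ by short paths. By Krener's theorem, these include open sets arbitrarily close to $(1,0)$. So every derivative of $p$ vanishes at $(1,0)$, which contradicts \eqref{poly}.

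For small $\theta$ let $f(\zeta)=\theta^{-n}\PR_\zeta(\text{alive at time }1,\ |y_1|\le\theta)$. By {\bf P1}, $f(0)\ge c$ and $f\le C$ on $\Q_{1/2}$. As $\LL f=0$ there, $f\ge c/2$ on a neighbourhood of $0$ that does not depend on $\theta$. Choose $\lambda$ so that its image contains $B(z_0,\lambda r)$. Then choose $\theta$ so that $C(2\theta)^{1/m}<\lambda/4$ in \eqref{comp}. Fact {\bf P3} with $\eta=c\theta^n/2$ gives {\bf H3} with $h=r^2$.\qed

\subsection{Proof of Proposition \ref{crit}}

Let $\V_0\subset\V$ be the compact set of limits of systems in charts at points near $\K$, as $r\to0$. For the words in the hypothesis, and for those with $|I|>m$, we have $V_I=O(r)$. So these brackets vanish on $\Q_4$ for systems in $\V_0$. By the Jacobi identity, such a system has the form
\[
V_j(s,y)=\sum_{0\le k<m/2}s^kU_{j,k}(y),\qquad[U_{j,k},U_{i,l}]=0\quad\text{if }k+l\ge1 .
\]
The fields $U_{j,k}$ are uniformly bracket generating in $\R^n$. By Chow's theorem and compactness, for every $\beta>0$ there is $\beta'>0$ such that each $|y|\le\beta'$ is steered to $0$ during $[0,\frac12]$ by $\dot y=\sum a_{j,k}U_{j,k}(y)$, with $\|a\|_2\le\beta$. By commutation, the endpoint depends on $a_{j,k}$, $k\ge1$, only through $\int a_{j,k}$.

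Set $\psi^j=a_{j,0}$ on $[0,\frac12]$, and divide $[\frac12,1]$ into $d$ equal intervals. On the $j$-th interval let only $\psi^j$ be nonzero. Take it to be the polynomial of degree less than $m/2$, with mean zero, for which $\int_0^1s^k\psi^j_s\,ds=\int a_{j,k}$ for $1\le k<m/2$. On this interval the motion along $U_{j,0}$ cancels out. So $\psi$ steers $y$ to $0$ in time $1$, and $\|\psi\|_2\le C\beta$.

Fix $\beta$ so that the energy is at most $1$ and the paths stay in $\{|y|<1\}$. Fix $\lambda$ so that $B(z,\lambda r)\subset\Phi(\{|\cdot|\le\beta'\})$. For small $r=\sqrt h$ the actual system is as close as we wish to $\V_0$. Gronwall's lemma and \eqref{comp} then give {\bf H3}.

In case (a), the words in question have weight at least $4>m$. In case (b), $Y_I$ is a smooth combination of brackets of the $\s_j$ which are no longer than $I$, and so have weight less than $|I|$. In case (c), a bracket with $k$ zeros has components only in the first $k+1$ blocks. These are spanned by the fields $(\operatorname{ad}b)^l\s_j$, $l\le k$, of weight at most $2k+1<|I|$.\qed

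\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cell}]
By Proposition \ref{crit}(a) and Theorem \ref{action}, only {\bf H2} remains to be checked. Let $\mathcal O_r(y)$ be the centred ellipse spanned by $r\s(y)$ and $r^3[\s,b](y)$. In a chart, a segment of the slice $s=0$ can be followed without using $V_0$. So on $\R^2$ our distance is locally equivalent to the one generated by $\s$ and $[\s,b]$ with weights $1$ and $3$. By \cite[Lemma 6.9 and its proof, and Lemma 6.5]{P}, there is a constant $a\in(0,1]$ such that, for $y$ near $\K$ and small $r$,
\[
B(y,cr)\subset y+\mathcal O_r(y)\subset B(y,Cr),\qquad\mathcal O_r(y')\subset4\mathcal O_r(y)\quad\text{if }y'\in y+a\mathcal O_r(y).
\]
If $y\notin D_t$, some closed half-plane with $y$ on its boundary is disjoint from $D_t$. Its intersection with $y+a\mathcal O_r(y)$ contains a set $y'+\frac a2\mathcal O_r(y)$. This set contains $y'+\mathcal O_{ar/8}(y')$, and hence $B(y',car/8)$. For $y$ far from $\K$ there is nothing to prove.
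\end{proof}

\begin{proof}[Proof of Corollary \ref{cskel}]
Take $r_*=L\bar R^{1/2}$, with $L$ a large constant.

For the second inequality let $D$ be the given tube of balls. Let $\psi$ be admissible for $E_\phi(R/4)$, and $z_t=(t,x_t(\psi))$. If $(s,y)\in F$ is at distance $r$ from $z_t$, then \eqref{basic} gives $|s-t|\le r^2$ and
\[
\tfrac12\sqrt{R_s}\le d_c((s,y),z_s)\le2r+r^2\psi^*_t .
\]
So either $r\psi^*_t\ge1$, or $\uR_t\le R_s+r^2\le37r^2$. Thus $\rho(z_t)^{-2}\le37/\uR_t+(\psi_t^*)^2$. The maximal inequality and part 2 of Theorem \ref{action} give the result.

For the first inequality assume $P>0$, and let $D_t=\hat B(x_t(\phi),\sqrt{R_t})$, so that $P\le P_D$. From any $(t,y)$, follow the drift to time $s$. At that time there is a point of $F$ within distance $5\sqrt{R_s}$. So $\delta(t,y)\le6\,\uR_t^{1/2}$. A path of finite action stays in $D$, and therefore
\[
\A(D)\ge\frac1{36}\int_0^T\frac{dt}{\uR_t}+E_\phi(4R).
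\]
By part 1 of Theorem \ref{action} and Remark \ref{absorb}, it remains to show that $\rho_0^2\ge cP\uR_0$.

Let $(s,y)\in F$ be at distance $r\le\uR_0^{1/2}/100$ from $z_0$. Then $s\le r^2$ and $R_s\ge\uR_0/2$. On the event defining $P$ we have $d_c(X_s,y)\ge\frac12\sqrt{R_s}$, so $d_c(Z_s,z_0)\ge\frac14\uR_0^{1/2}$. By Doob's inequality in the chart at $z_0$ of scale $\uR_0^{1/2}/4C_0$, this has probability at most $Cr^2/\uR_0$. Hence $r^2\ge cP\uR_0$, as required.
\end{proof}

\end{document}
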